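\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}^{0}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A Weibull law for the stress concentration]{A Weibull law for the stress concentration in random composites with nearly touching rigid inclusions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the largest stress in an elastic body containing $N$ randomly placed rigid convex inclusions, with no lower bound on the distances between them. The inclusions follow the equilibrium hard-particle law at an arbitrary activity. We prove that the largest stress has order $N^{1/2}$ in dimension two, $N/\ln N$ in dimension three and $N$ in higher dimensions, and we find its limit distribution. Consequently, the load at which the stress first reaches a given level obeys Weibull's weakest-link law, with modulus $2$ in the plane and $1$ in all higher dimensions. The risk function in this law is an average of the blow-up factors of touching pairs. We prove that it is positive at every nonzero strain.
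\end{abstract}

\maketitle

\section{Introduction and principal results}

\subsection{Background}
We consider the Lam\'e system with partially infinite coefficients in a body that contains many randomly placed inclusions, and we ask how large the largest stress is. The question comes from Babu\v{s}ka et al. \cite{BASL}, who studied the statistics of the stress among irregularly arranged fibers in order to predict the onset of damage. Some fibers in such a sample almost touch, and the mathematical work that followed has concentrated on one pair at a small distance $\ve$. At finite contrast the stress stays bounded, as shown by Bonnetier and Vogelius \cite{BV}, Li and Vogelius \cite{LV}, and Li and Nirenberg \cite{LN}. For two smooth strictly convex rigid inclusions in $\R^d$, Bao, Li and Li \cite{BLL1,BLL2} bounded it by $C\Theta(\ve)$, where
\begin{equation}\label{rate}
\Theta(\ve)=\frac{1}{\ve\,\kappa(\ve)},\qquad
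\kappa(\ve)=\begin{cases}\ve^{-1/2},&d=2,\\ |\ln\ve|,&d=3,\\ 1,&d\ge4.\end{cases}
\end{equation}
Lower bounds and asymptotic formulas were obtained by Kang and Yu \cite{KY} and Li \cite{Li}, and for $C^{1,\gamma}$-inclusions by Chen and Li \cite{CL} and Hao and Zhao \cite{HZ}. In these formulas an explicit singular function is multiplied by a blow-up factor that depends on the whole body. The nonvanishing of this factor is a hypothesis in \cite{HZ}, where it is noted to be hard to verify. Recent work treats higher derivatives \cite{DLTZ}, and cavities and inclusions of finite stiffness \cite{LZ}. See \cite{DY} for a survey.

Much less is known about pointwise stresses when the number of inclusions grows. The effective moduli of media with nearly touching stiff inclusions have been studied by network approximation \cite{BK,GG} and under moment conditions on the gaps \cite{JKO,Du}, but these results concern averages. Uniform regularity estimates, such as those of Duerinckx and Gloria \cite{DG} for random suspensions and of Liu and Du \cite{LD} for periodic elastic composites, assume that the inclusions are separated. The statistics of breakdown in random media have been studied heuristically and numerically, for instance in \cite{DBL,GB}. In engineering they are described by the law postulated by Weibull \cite{W}: a body survives a load with probability $\exp(-\int W)$, where the risk $W$ is a homogeneous function of the macroscopic stress. To our knowledge, no limit law for the largest stress in a random composite has been derived from the equations of elasticity.

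In this paper, we derive such a law. The smallest gap among $N$ random inclusions has order $1/N$, which suggests the scale $\Theta(1/N)$. Three obstacles separate this guess from a theorem. The constants in the two-body estimates degenerate when further inclusions are close, so a cluster might produce more stress than the closest pair. The load on a pair is created by all the other inclusions, and homogenization describes it only at typical places, while the relevant pairs are a few out of $N$. Finally, the blow-up factors might vanish.

We now describe the model. Let $d\ge2$. Let $\mathcal K$ be a family of convex bodies $K$ with $0\in K\subset B_1$, whose support functions are $C^3$ on $\mathbb S^{d-1}$ and whose principal radii of curvature are positive. We assume that $\mathcal K$ is compact in the $C^3$ topology. Fix a probability measure $\nu$ on $\mathcal K$ and an activity $z>0$. An \emph{inclusion} is a set $P=x_P+K$, and we put $dP=z\,dx_P\,\nu(dK)$ and $\widehat P=P+\overline{B_1}$. A \emph{configuration} $\omega$ is a family of pairwise disjoint inclusions.

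Let $\PP$ be any stationary ergodic law on configurations satisfying the Georgii--Nguyen--Zessin equations \cite{NZ}: for all $k\geq1$ and $F\ge0$,
\begin{equation}\label{GNZ}
\E\sum_{\substack{P_1,\dots,P_k\in\omega\\ \text{distinct}}}F(P_1,\dots,P_k,\omega)
=\E\int F\big(P_1,\dots,P_k,\omega\cup\{P_1,\dots,P_k\}\big)\,\mathbf 1_{\rm fit}\,dP_1\cdots dP_k.
\end{equation}
Here $\mathbf 1_{\rm fit}$ indicates that the new inclusions are disjoint from each other and from $\omega$. This is the equilibrium hard-particle model, that is, a Poisson process conditioned on the absence of overlaps. Such laws exist for every $z$; see \cite{De} for an introduction. Equal disks and equal balls are the basic examples. We assume neither small density nor any mixing property.

Let $\CC G=\lambda(\operatorname{tr}G)I+\mu(G+G^T)$ with $\mu>0$ and $d\lambda+2\mu>0$. Write
\[
e(u)=\tfrac12(\nabla u+(\nabla u)^T),\qquad \langle u,v\rangle=\int(\CC e(u),e(v))\,dx,\qquad \|u\|^2=\langle u,u\rangle .
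\]
A field $u\in H^1_{\rm loc}$ is \emph{admissible} for a family of inclusions if $e(u)=0$ in each of them. It is an \emph{equilibrium} in an open set if, in addition, $\langle u,v\rangle=0$ for all admissible $v$ with compact support in that set. Thus an equilibrium solves $\mathcal L_{\lambda,\mu}u:=\nabla\cdot(\CC e(u))=0$ in the matrix and exerts no force or torque on any inclusion.

Let $D$ be a bounded smooth domain and $\varphi\in C_c^\infty(\R^d;\R^d)$. For large $L$, put $\omega_L=\{P\in\omega:\widehat P\subset LD\}$. Let $u_L$ be the equilibrium for $\omega_L$ in $LD$ with $u_L=L\varphi(\cdot/L)$ outside $LD$. The applied strain has order one, and the number $N$ of inclusions has order $L^d$. We study
\[
\Sigma_L:=\|\CC e(u_L)\|_{L^\infty(LD)}.
\]

\subsection{Main results}
We first introduce some notation. Two inclusions $P_\pm=x_\pm+K_\pm$ are determined by their distance $\ve$, the midpoint $y$ of the shortest segment from $P_-$ to $P_+$, and the \emph{type} $\tau=(\theta,K_+,K_-)$, where $\theta$ is the direction of that segment. We denote this pair by $X(y,\ve,\tau)$, and allow $\ve=0$. Let $R_\pm$ be the inverses of the second fundamental forms of $\partial P_\pm$ at the ends of the segment. The vector $x_+-x_-$ is the boundary point of $K_--K_++B_\ve$ with normal $\theta$. Hence
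\begin{equation}\label{jac}
\begin{split}
dP_+dP_-&=z^2\det(R_++R_-+\ve I)\,dy\,d\ve\,d\theta\,\nu(dK_+)\nu(dK_-)\\
&=z^2(1+O(\ve))\,dy\,d\ve\,d\tau,
\end{split}
\end{equation}
where $d\tau:=\det(R_++R_-)\,d\theta\,\nu(dK_+)\nu(dK_-)$.

Near a pair we use coordinates $(x',x_d)$ with origin $y$ and last axis $\theta$. We write $\Omega_r$ for the region between $P_-$ and $P_+$ over $\{|x'|<r\}$. Small constants $r_0,\ve_0$ are fixed in Section \ref{S2}. The pair is \emph{close} if $\ve\le\ve_0$. Its \emph{neck} is then $\Omega_{r_0}$, and its \emph{peak stress} is
\[
S(u):=\|\CC e(u)\|_{L^\infty(\Omega_{r_0})}.
\]

For a matrix $M$, let $\psi^M$ be the equilibrium in $\R^d$ with stationary gradient of mean $M$ constructed in Lemma \ref{hom}, and let $\Psi^M=e(\psi^M)$. The effective tensor and the macroscopic displacement $\bar u$ are defined by
\begin{equation}\label{eff}
(\overline{\mathbb C}M,M')=\E(\CC\Psi^M,\Psi^{M'}),\qquad \nabla\cdot(\overline{\mathbb C}e(\bar u))=0\ \text{ in }D,\quad \bar u=\varphi\ \text{ on }\partial D.
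\end{equation}
Suppose that the touching pair $X(0,0,\tau)$ is disjoint from $\omega$. Let $\psi^M_\ve$ be the equilibrium for $\omega\cup X(0,\ve,\tau)$ with $\|\psi^M_\ve-\psi^M\|<\infty$. The \emph{blow-up factor} of the pair in the random medium is
\begin{equation}\label{H}
H(M,\tau,\omega):=\lim_{\ve\to0}\frac{S(\psi^M_\ve)}{\Theta(\ve)}.
\end{equation}
We show in Section \ref{S3} that this limit exists almost surely. If $X(0,0,\tau)$ meets $\omega$, we put $H=0$. Finally, set
\begin{equation}\label{W}
\alpha=\begin{cases}2,&d=2,\\1,&d\ge3,\end{cases}\qquad a_L=\Theta(L^{-d}),\qquad W(M)=\frac{z^2}{2}\int\E\big[H(M,\tau,\omega)^\alpha\big]\,d\tau .
\end{equation}
Thus $a_L$ equals $L$, $L^3/(3\ln L)$ and $L^d$ for $d=2$, $d=3$ and $d\ge4$, respectively.

\begin{theorem}\label{T1}
Assume as above. Then for every $s>0$,
\begin{equation}\label{law}
\lim_{L\to\infty}\PP(\Sigma_L\le s\,a_L)=\exp\Big(-s^{-\alpha}\int_DW(e(\bar u))\,d\xi\Big).
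\end{equation}
Moreover, the points $(y/L,\,S(u_L)/a_L)$, one for each close pair of $\omega_L$, converge in distribution to a Poisson process on $\overline D\times(0,\infty]$ with intensity
\[
W(e(\bar u)(\xi))\,d\xi\;\alpha s^{-\alpha-1}ds .
\]
\end{theorem}

The second main result shows that the limit does not degenerate.

\begin{theorem}\label{T2}
For all $d,\lambda,\mu,\mathcal K,\nu,z$ and $\PP$ as above, $W^{1/\alpha}$ is a norm on the symmetric matrices. In particular, $0<\int_DW(e(\bar u))<\infty$ unless $\varphi|_{\partial D}$ is a rigid displacement.
\end{theorem}

By linearity, the two theorems give Weibull's law.

\begin{corollary}\label{Weib}
Suppose that $\varphi|_{\partial D}$ is not a rigid displacement, and let $\sigma_c>0$. Let $T_L$ be the factor by which the boundary data must be multiplied for the largest stress to equal $\sigma_c$. Then for $t>0$,
\[
\lim_{L\to\infty}\PP(a_LT_L>t)=\exp\Big(-\Big(\frac t{\sigma_c}\Big)^{\alpha}\int_DW(e(\bar u))\,d\xi\Big)\in(0,1).
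\]
\end{corollary}

\begin{remark}
The modulus $\alpha$ and the size effect $T_L\sim1/a_L$ depend only on the dimension. The shapes, the density and the Lam\'e constants enter only through $W$ and $\overline{\mathbb C}$. Corollary \ref{Weib} concerns the first attainment of a critical stress in the linear model with rigid inclusions. It does not describe the later growth of damage.
\end{remark}

\begin{remark}
The proof needs no quantitative homogenization, for the following reason. A factor $H$ produces a stress above $s$ when $\ve\lesssim(H/s)^{\alpha}$, up to a logarithm if $d=3$. As in Breiman's lemma on the tails of products \cite{Br}, the relevant moment of $H$ therefore has order $\alpha$. Since $\alpha\le2$, the elastic energy can control it. The plane is the critical case, and there we rely on the product form of the estimate \eqref{key} below.
\end{remark}

The paper is organized as follows. Section \ref{S2} contains the estimates in a neck and the estimates for the insertion of new inclusions. In Section \ref{S3} we prove Theorems \ref{T1} and \ref{T2}, using a continuity theorem for blow-up factors that is proved in Section \ref{S4}. Section \ref{S5} treats dilute composites as an example. Two lemmas that follow from known methods are proved in the Appendix.

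\section{Preliminary}\label{S2}

Unless otherwise stated, $C$ and $c$ are positive constants depending only on $d,\lambda,\mu,\mathcal K$. In Section \ref{S3} and in the proof of Lemma \ref{hom} they may also depend on the other fixed data, but never on $L$. We put
\[
\cE(u;y)=\int_{B_{10}(y)}|e(u)|^2dx,\qquad \rho_P=\dist(\cdot,P).
\]
We write $g_P$ for the distance from $P$ to the other inclusions, and set $\kappa(g)=\kappa(\ve_0)$ for $g>\ve_0$.

\subsection{Geometry and cut-off functions}
Each inclusion is a union of balls of a fixed radius, so a unit ball meets a bounded number of inclusions. For the same reason we can fix $r_0$ and then $\ve_0<e^{-2}$ so small that the following holds for every close pair. No third inclusion meets $B_{4r_0}(y)$, and the thickness $\delta$ of $\Omega_{2r_0}$ satisfies $\delta\le r_0/2$ and
\begin{equation}\label{delta}
\delta(x')=\ve+Qx'\cdot x'+O(|x'|^3)\simeq\ve+|x'|^2,\qquad Q=\tfrac12(R_+^{-1}+R_-^{-1}).
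\end{equation}
Outside two inclusions $P,P'$ and their neck, if they have one, we have $\rho_P+\rho_{P'}\ge c$.

Let $X$ be a finite part of a configuration. Let $\rho$ be the distance to the inclusions of $X$. Let $\rho'$ be the distance to the union of the other inclusions and the complement of $\bigcup_{P\in X}\widehat P$. Define
\[
\zeta_X=\frac{\rho'}{\rho+\rho'},\qquad\zeta_P=\zeta_{\{P\}}.
\]
Then $\zeta_X=1$ on $X$ and $\zeta_X=0$ on the other inclusions. Put $m_{PP'}=(\rho_P+\rho_{P'})^{-1}$ in $(\widehat P\cap\widehat P')\setminus(P\cup P')$, and $m_{PP'}=0$ elsewhere. Since $|\nabla\zeta_X|\le(\rho+\rho')^{-1}$, and by \eqref{delta},
\begin{equation}\label{zeta}
|\nabla\zeta_X|\le1+\sum_{P\in X,\,P'\notin X}m_{PP'},\qquad\int m_{PP'}^2\le C\kappa(\dist(P,P')).
\end{equation}
In a neck, $\rho_{P_+}+\rho_{P_-}=\delta(1+O(\delta^{1/2}))$ and $\nabla\rho_{P_\pm}=\mp\theta+O(\delta^{1/2})$. Therefore
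\begin{equation}\label{zneck}
\zeta_{P_+}+\zeta_{P_-}=1,\qquad\nabla\zeta_{P_\pm}=\pm\delta^{-1}\theta+O(\delta^{-1/2})\qquad\text{in }\Omega_{r_0}.
\end{equation}

If $w$ equals an affine map $\ell$ on $P$, then
\begin{equation}\label{hardy}
\int m_{PP'}^2|w|^2\le C\kappa(\dist(P,P'))\int_P|w|^2+C\int_{\widehat P}|\nabla w|^2 .
\end{equation}
Indeed, \eqref{zeta} applies to $\ell$, and Hardy's inequality applies to $w-\ell$ because $m_{PP'}\le1/\rho_P$.

\subsection{Estimates in a neck}
Suppose that $u$ is rigid on both members of a close pair. We write the rigid displacement of $P_+$ minus that of $P_-$ as $U+Ax$, in the coordinates centered at $y$, and put
\[
V=\kappa(\ve)U .
\]
We identify $x'$ with $(x',0)$. The next lemma is a local form of the estimates in \cite{LLBY,BLL1,BLL2}; compare \cite[Theorem 2.1]{HZ}. Its proof is in the Appendix.

\begin{lemma}\label{neck}
Let $u\in H^1(B_{10}(y))$ be rigid on $P_+$ and on $P_-$, and let $\cE=\cE(u;y)$. Then
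\begin{equation}\label{UA}
\kappa(\ve)|U|^2+|A|^2\le C\cE .
\end{equation}
If $\ve=0$ and $d\le3$, then $U=0$. If $\ve>0$ and $\mathcal L_{\lambda,\mu}u=0$ in $\Omega_{2r_0}$, then
\begin{equation}\label{asym}
\CC e(u)=\delta^{-1}\CC\big((U+Ax')\otimes\theta\big)+O\big(|U|\delta^{-1/2}+\cE^{1/2}\big)\quad\text{in }\Omega_{r_0}.
\end{equation}
\end{lemma}

\begin{corollary}\label{cor}
Let $u$ be as in \eqref{asym}.

$(i)$ We have $S(u)\le C\Theta(\ve)(|V|+\cE^{1/2})$. If $\ve\to0$, $\cE$ stays bounded, and $\tau,V,A$ converge, then, with the same letters for the limits,
\begin{equation}\label{peak}
\frac{S(u)}{\Theta(\ve)}\longrightarrow
\begin{cases}\displaystyle\sup_{t\perp\theta}\frac{|\CC((V+At)\otimes\theta)|}{1+Qt\cdot t},&d=2,\\[3mm] |\CC(V\otimes\theta)|,&d\ge3.\end{cases}
\end{equation}
This limit is a seminorm in $(V,A)$, and it is at least $c|V|$.

$(ii)$ Let $\mathbb A=\mu I+(\lambda+\mu)\theta\otimes\theta$ and $I_r=\kappa(\ve)^{-1}\int_{|x'|<r}\delta^{-1}dx'$. For $0<r\le r_0$ and $f\in C^1(B_{2r_0}(y);\R^d)$,
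\begin{equation}\label{flux}
\int_{\Omega_r}(\CC e(u),f\otimes\nabla\zeta_{P_\pm})=\pm I_r\,\mathbb AV\cdot f(y)+O\big(r^{1/2}\cE^{1/2}\|f\|_{C^1}\big).
\end{equation}
Here $I_{r_0}\simeq1$. If $d\le3$, then $I_r\sqrt{\det Q}\to\pi$ as $\ve\to0$, for each $r$.
\end{corollary}

\begin{proof}
Multiply \eqref{asym} by $\ve\kappa(\ve)$. By \eqref{UA} the error becomes $O((\ve\kappa(\ve)\cE)^{1/2})$. The term containing $A$ becomes $O(\ve^{1/2}\kappa(\ve)|A|)$, which tends to zero if $d\ge3$. If $d=2$, substitute $x'=\ve^{1/2}t$. This proves $(i)$.

By \eqref{zneck}, \eqref{asym} and $|x|\le C\delta^{1/2}$, the integrand in \eqref{flux} equals
\[
\pm\delta^{-2}\mathbb A(U+Ax')\cdot f(y)+O\big(\delta^{-1}(|U|\delta^{-1/2}+\cE^{1/2})\|f\|_{C^1}\big).
\]
Integration in $x_d$ contributes a factor $\delta$. By \eqref{delta} and oddness, $\int_{|x'|<r}x'\delta^{-1}dx'=O(r^{d-1})$. By the Cauchy--Schwarz inequality and \eqref{UA}, $|U|\int_{|x'|<r}\delta^{-1/2}dx'\le Cr^{1/2}\cE^{1/2}$. This gives \eqref{flux}. The assertions on $I_r$ follow from \eqref{delta}.
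\end{proof}

\subsection{Infinite configurations}
The set $\{x:0<\dist(x+K,P')<t\}$ is a shell around the convex body $P'-K$, and it has volume at most $Ct$ for $t\le1$. Hence \eqref{GNZ} gives
\begin{equation}\label{gaps}
\E\,\#\{P\in\omega:x_P\in G,\ g_P<t\}\le Cz^2|G|\,t .
\end{equation}
Let $p=3/2$ if $d=2$ and $p=d$ if $d\geq3$. Put $q=2p/(p-1)$, so that $H^1$ embeds compactly in $L^q$ on bounded Lipschitz domains. We call $\omega$ \emph{tempered} if
\[
\sup_{R\ge1}R^{-d}\sum_{x_P\in B_R}\kappa(g_P)^p<\infty .
\]
By \eqref{gaps} and the ergodic theorem, $\omega$ is almost surely tempered. This property is unaffected by adding or removing finitely many inclusions.

For an open set $G$, define
\[
\Phi_G(x)=x-\sum_{P\in\omega,\ \widehat P\subset G}\zeta_P(x)(x-x_P).
\]
This map is constant on each inclusion in the sum, and $|\Phi_G(x)-x|\le C$. Moreover, $|\nabla\Phi_G|\le C\Lambda$, where $\Lambda=1+\sum_P|\nabla\zeta_P|$ is stationary and $\E\Lambda^2<\infty$.

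\begin{lemma}\label{dens}
Let $\omega$ be tempered.

$(i)$ Let $G$ be bounded and open, $R\ge1$, and let $w$ be affine on each $P\in\omega$ with $\widehat P\subset RG$. Then, with $C$ depending also on $\omega$ and $G$,
\begin{equation}\label{WL}
\fint_{RG}|\nabla\Phi_{RG}|^2|w|^2\le C\Big(\fint_{RG}|w|^q\Big)^{2/q}+C\fint_{RG}|\nabla w|^2 .
\end{equation}

$(ii)$ Let $X$ be a finite family of further inclusions, which may touch. If $w$ is admissible for $\omega\cup X$ and $\|w\|<\infty$, then there are admissible $w_R$ with compact support such that $\|w_R-w\|\to0$.
\end{lemma}

\begin{proof}
Part $(i)$ follows from \eqref{zeta}, \eqref{hardy} and H\"older's inequality, since $1/p+2/q=1$.

For $(ii)$, take $G=B_4\setminus\overline{B_1}$ and $\phi\in C_c^\infty(B_3)$ with $\phi=1$ in $B_2$. Let $w_R=\phi(\Phi_{RG}/R)(w-r_R)$, where $r_R$ is the rigid displacement given by Korn's inequality in $RG$. For large $R$ the first factor is constant on every inclusion, so $w_R$ is admissible. By $(i)$ and the inequalities of Korn and Sobolev,
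\[
\|w_R-w\|\le C\|e(w)\|_{L^2(\R^d\setminus B_R)}\to0.\qedhere
\]
\end{proof}

\subsection{Insertion of inclusions}
We consider two settings at once. In the first, $u=u_L$, the configuration is $\omega_L$, and every inserted inclusion satisfies $\widehat P\subset LD$. In the second, $u$ is an equilibrium in $\R^d$ for a tempered configuration $\omega$. For a pair disjoint from $\omega$ we put $\kappa_\pm=\kappa(\dist(P_\pm,\omega))$.

\begin{lemma}\label{ins}
Let $X$ be a finite configuration disjoint from $\omega$. After the insertion of $X$ there is an equilibrium $u^X$ with $u^X-u\in H^1_0(LD)$ in the first setting, and with $\|u^X-u\|<\infty$ in the second. Its strain is unique. If $v$ has compact support (in $LD$, in the first setting) and $u+v$ is admissible after the insertion, then
\begin{equation}\label{orth}
\|u^X-u\|^2=\langle u^X-u,v\rangle\le\|v\|^2 .
\end{equation}
If $X=X(y,\ve,\tau)$ is a close pair, then $v$ can be chosen with support in $B_{10}(y)$ and
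\begin{equation}\label{cost}
\|v\|^2\le C\max\{\kappa_+,\kappa_-\}\,\cE(u;y),
\end{equation}
and the peak stress of this pair satisfies
\begin{equation}\label{key}
S(u^X)^2\le C\,\Theta(\ve)^2\,\kappa_+\kappa_-\,\cE(u;y).
\end{equation}
\end{lemma}

\begin{proof}
One possible choice of $v$ is $\zeta_X(r-u)$, for any rigid displacement $r$. Let $\mathcal H$ be the completion, in $\|\cdot\|$, of the compactly supported fields that are admissible after the insertion. These fields were admissible before it, so $u$ is orthogonal to them. If $v'$ is the projection of $v$ onto $\mathcal H$, then $u^X=u+v-v'$ is an equilibrium and satisfies \eqref{orth}. The difference of two such equilibria belongs to $\mathcal H$, by Lemma \ref{dens}$(ii)$ in the second setting, and is orthogonal to $\mathcal H$. This gives uniqueness.

For a close pair, choose $r$ with $\|u-r\|^2_{H^1(B_{10}(y))}\le C\cE(u;y)$. The field $u-r$ is affine on each neighboring inclusion, so \eqref{zeta} and \eqref{hardy} give \eqref{cost}. The gap $\ve$ does not enter, because $P_+$ and $P_-$ receive the same rigid displacement. Hence
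\[
\cE(u^X;y)\le C\max\{\kappa_+,\kappa_-\}\,\cE(u;y).
\]
Now test the equation of $u^X$ with $\zeta_{P_+}f$, where $f$ is a constant vector. Outside the neck of the pair, $\int|\nabla\zeta_{P_+}|^2\le C\kappa_+$. So \eqref{flux} with $r=r_0$ gives $|V|^2\le C\kappa_+\cE(u^X;y)$. We may equally well use $P_-$, and therefore
\[
|V|^2\le C\min\{\kappa_+,\kappa_-\}\,\cE(u^X;y).
\]
The last two displays and Corollary \ref{cor}$(i)$ yield \eqref{key}.
\end{proof}

In the plane $\kappa_\pm^2$ fails to be integrable over the positions of the pair. The product $\kappa_+\kappa_-$ behaves better.

\begin{lemma}\label{int}
For every configuration $\omega$, every unit cube $\square$ and $0\le\ve\le\ve_0$,
\[
\int_\square\int(\kappa_+\kappa_-)^{6/5}\,\mathbf 1_{\rm fit}\,d\tau\,dy\le C .
\]
\end{lemma}

\begin{proof}
Fix $K_\pm$. Let $f_\pm(x)=\kappa(\dist(x+K_\pm,\omega))^{6/5}$ if this distance is positive and $\dist(x,\square)<2$. Let $f_\pm(x)=0$ otherwise. If $d\ge3$, the bound on the volume of shells gives $\|f_\pm\|_{L^2}\le C$, and the Cauchy--Schwarz inequality in $y$ finishes the proof.

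If $d=2$, the same bound gives $\|f_\pm\|_{L^{8/5}}\le C$, because $\frac12\cdot\frac65\cdot\frac85<1$. Let $\sigma$ be arc length on $\partial(K_--K_++B_\ve)$. This convex curve has curvature comparable to one, so van der Corput's lemma gives $|\widehat\sigma(\eta)|\le C(1+|\eta|)^{-1/2}$. By \eqref{jac}, Plancherel's theorem and the embedding $L^{8/5}(\R^2)\subset H^{-1/4}(\R^2)$, the integral over $y$ and $\theta$ is at most
\[
\iint f_-(x)f_+(x+h)\,d\sigma(h)\,dx\le C\|f_-\|_{H^{-1/4}}\|f_+\|_{H^{-1/4}}\le C.\qedhere
\]
\end{proof}

\subsection{Homogenization}
Results of the following kind are known for conductivity \cite{JKO} and for Stokes flow \cite{Du} under moment conditions on the gaps. We prove the version that we need in the Appendix.

\begin{lemma}\label{hom}
For each matrix $M$ there is a random field $\psi^M$, linear in $M$, which is almost surely an equilibrium for $\omega$ in $\R^d$. The field $\nabla\psi^M-M$ is a limit in $L^2(\PP)$ of gradients of stationary square integrable fields. The tensor $\overline{\mathbb C}$ in \eqref{eff} is positive definite on symmetric matrices, and
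\begin{equation}\label{conv}
\lim_{L\to\infty}\E\fint_{LD}\big|e(u_L)(x)-\Psi^{e(\bar u)(x/L)}(x)\big|^2dx=0 .
\end{equation}
\end{lemma}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

A \emph{chain} is a family $X=\{P_1,\dots,P_n\}$ in which consecutive inclusions touch without overlapping and all other pairs are disjoint. The pair $(P_j,P_{j+1})$ is its $j$-th \emph{link}. We denote the quantities $U,V,A$ of this link by $U_j,V_j,A_j$. The proof of the next theorem is left to Section \ref{S4}.

\begin{theorem}\label{stab}
Let $\omega$ be tempered, let $X$ be a chain disjoint from $\omega$, and let $\Psi\in L^2_{\rm loc}(\R^d)$. Let $X_k$ be configurations whose positions and shapes converge to those of $X$. Suppose that $u_k$ is an equilibrium for $\omega\cup X_k$ in $B_{R_k}$, where $R_k\to\infty$, and that
\begin{equation}\label{hyp}
\sup_{R>0}\limsup_{k\to\infty}\|e(u_k)-\Psi\|_{L^2(B_R)}<\infty .
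\end{equation}
Then $e(u_k)\rightharpoonup e(u^*)$ in $L^2_{\rm loc}$, where $u^*$ is an equilibrium for $\omega\cup X$ with $e(u^*)-\Psi\in L^2(\R^d)$. For each link, $(V_j,A_j)$ converges to a limit $(V_j^*,A_j^*)$. The strain $e(u^*)$ and these limits depend only on $\omega$, $X$ and $\Psi$.
\end{theorem}

Apply this theorem with $n=2$ to $\psi^M_\ve$, which satisfies \eqref{hyp} by \eqref{orth} and \eqref{cost}. By Corollary \ref{cor}, the limit \eqref{H} exists, is a seminorm in $M$, and is at least $c|V^*_1|$. By \eqref{key},
\begin{equation}\label{Hb}
H(M,\tau,\omega-y)^2\le C\kappa_+\kappa_-\,\mathbf 1_{\rm fit}\,\cE(\psi^M;y),
\end{equation}
where $\kappa_\pm$ refer to $X(y,0,\tau)$. We average over $y$ in a unit cube and use stationarity and Lemma \ref{int}. This gives $\int\E H^2d\tau<\infty$. Hence $W$ is finite and $W^{1/\alpha}$ is a seminorm.

\begin{proof}[Proof of Theorem \ref{T1}]
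Write $M(\xi)=e(\bar u)(\xi)$. Since $\ve\Theta(\ve)^2$ is nonincreasing on $(0,\ve_0]$,
\begin{equation}\label{mono}
a_L^2\ge cL^d,\qquad\Theta(tL^{-d})^2\le a_L^2/t\quad\text{for }1\le t\le\ve_0L^d .
\end{equation}
For fixed $t>0$ we also have $\Theta(tL^{-d})/a_L\to t^{-1/\alpha}$.

{\bf Step 1. The stress outside the necks.} For each unit lattice cube $\square$ that meets $LD$, let $\cE_\square=\sup_{y\in\square}\cE(u_L;y)$. Let $\overline\E$ denote the expectation combined with the average over these cubes. By \eqref{conv}, $\cE_\square$ is bounded by the sum of two terms. One is integrable and has a law independent of $\square$ and $L$. The mean $\overline\E$ of the other tends to zero. Hence
\begin{equation}\label{UI}
\lim_{T\to\infty}\limsup_{L\to\infty}\overline\E\big[\cE_\square\mathbf 1_{\{\cE_\square>T\}}\big]=0 .
\end{equation}
In particular, for each $\eta>0$,
\[
\PP\Big(\max_\square\cE_\square>\eta L^d\Big)\le C\eta^{-1}\,\overline\E\big[\cE_\square\mathbf 1_{\{\cE_\square>\eta L^d\}}\big]\to0 .
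\]
If a point $x$ of the matrix lies in no neck, then $B_c(x)$ meets at most one of the inclusions and $\partial(LD)$. Korn's inequality and the standard local estimates give $|e(u_L)(x)|^2\le C(1+\cE(u_L;x))$. By \eqref{mono}, the largest stress outside the necks is $o(a_L)$ in probability.

{\bf Step 2. Pairs with $\ve>TL^{-d}$.} Fix $s_0>0$ and $T\geq1$. Let $Z_T$ be the number of close pairs of $\omega_L$ with $\ve>TL^{-d}$ and $S(u_L)>s_0a_L$. We compute $\E Z_T$ by \eqref{GNZ} and \eqref{jac}, with $\ve=tL^{-d}$. By \eqref{key} and \eqref{mono}, a pair inserted at $y\in\square$ is counted only if $\kappa_+\kappa_-\cE_\square>cs_0^2t$. Here $\cE_\square$ refers to the solution before the insertion, so it does not depend on $y$ or $\tau$. Lemma \ref{int} and Chebyshev's inequality give, with $C$ depending on $s_0$,
\[
\E Z_T\le C\,\overline\E\int_T^\infty\min\big\{1,(\cE_\square/t)^{6/5}\big\}\,dt
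\le C\,\overline\E\Big[\cE_\square\min\big\{1,(\cE_\square/T)^{1/5}\big\}\Big].
\]
By \eqref{UI},
\begin{equation}\label{tail}
\lim_{T\to\infty}\limsup_{L\to\infty}\E Z_T=0 .
\end{equation}

{\bf Step 3. Pairs with $\ve\le TL^{-d}$.} We call these pairs \emph{tight}. Let $f:\overline D\times[0,\infty]\to[0,1]$ be continuous and vanish for $s\le s_0$. Let $m_k(L)$ be the expectation of the sum of $\prod_{j=1}^kf(y_j/L,S_j/a_L)$ over the ordered $k$-tuples of distinct tight pairs, where $y_j$ and $S_j$ are their midpoints and peak stresses. We claim that
\begin{equation}\label{mom}
m_k(L)\to m_T^k,\qquad m_T:=\frac{z^2}2\int_D\int_0^T\!\!\int\E f\big(\xi,t^{-1/\alpha}H(M(\xi),\tau,\omega)\big)\,d\tau\,dt\,d\xi .
\end{equation}

By \eqref{GNZ}, the expected number of $k$-tuples of tight pairs without a common inclusion is at most $(CT)^k$. Each inclusion belongs to a bounded number of close pairs. So all moments of the number of tight pairs are bounded in $L$. Two tight pairs share an inclusion with probability at most $CT^2L^{-d}$. Thus the tuples with a common inclusion contribute $o(1)$, and \eqref{GNZ} and \eqref{jac} give
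\begin{equation}\label{palm}
m_k(L)=\Big(\frac{z^2}2\Big)^k\,\E\int\chi_L\prod_{j=1}^kf\Big(\xi_j,\frac{S_j(u_L^{X})}{a_L}\Big)\prod_{j=1}^kd\tau_j\,dt_j\,d\xi_j+o(1).
\end{equation}
Here $\xi_j\in D$, $0<t_j<T$, and $X$ is the union of the pairs $X(L\xi_j,t_jL^{-d},\tau_j)$. The factor $\chi_L$ indicates that these inclusions fit and satisfy $\widehat P\subset LD$. The measure $\PP\otimes\prod d\tau_j\,dt_j\,d\xi_j$ is finite and does not depend on $L$.

Put $H_j=H(M(\xi_j),\tau_j,\omega-L\xi_j)$. We show that, for each $j$,
\begin{equation}\label{loc}
\chi_L\big(S_j(u^X_L)/a_L-t_j^{-1/\alpha}H_j\big)\to0\quad\text{in measure}.
\end{equation}
Move the origin to $L\xi_j$. By stationarity we may regard the shifted configuration as a variable $\omega$ of law $\PP$ that does not depend on $L$. The domain becomes $L(D-\xi_j)$. By \eqref{conv}, Fubini's theorem and the continuity of $M(\cdot)$, every sequence $L\to\infty$ has a subsequence along which
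\begin{equation}\label{locconv}
e(u_L)\to\Psi^{M(\xi_j)}\quad\text{in }L^2_{\rm loc}(\R^d),\ \text{ for almost all }(\omega,\xi_j).
\end{equation}
When the $\xi_i$ are distinct and $L$ is large, we can take for $v$ in \eqref{orth} the sum of the $k$ fields in \eqref{cost}. By Lemma \ref{int} and \eqref{UI}, $\chi_L\|u_L^X-u_L\|$ is therefore bounded in measure. So it suffices to prove \eqref{loc} on the set where this quantity is at most a fixed number.

Almost surely, $X(0,0,\tau_j)$ either overlaps an inclusion of $\omega$ or is disjoint from $\omega$. In the first case $\chi_L=0$ for large $L$. In the second case, \eqref{locconv} and the bound on $\|u_L^X-u_L\|$ give \eqref{hyp} with $\Psi=\Psi^{M(\xi_j)}$. The other inserted pairs and the outer boundary go to infinity. By Theorem \ref{stab} and \eqref{peak}, $S_j(u^X_L)/\Theta(t_jL^{-d})$ has the same limit as the quotient in \eqref{H}. This proves \eqref{loc}.

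The same dichotomy shows that, off a set whose measure tends to zero, $\chi_L=0$ implies $H_j=0$ for some $j$. Since $f$ is bounded and $f(\xi,0)=0$, formula \eqref{palm} becomes
\[
m_k(L)=\E\Big(\int_DG(\xi,\omega-L\xi)\,d\xi\Big)^k+o(1),
\]
where
\[
G(\xi,\omega)=\frac{z^2}2\int_0^T\!\!\int f\big(\xi,t^{-1/\alpha}H(M(\xi),\tau,\omega)\big)\,d\tau\,dt .
\]
The integral over $D$ is bounded and converges to $m_T$ in $L^1(\PP)$. Indeed, for products of a function of $\xi$ and a function of $\omega$ this is the ergodic theorem, and their sums are dense in $L^1(d\xi\otimes\PP)$. This proves \eqref{mom}.

{\bf Step 4. Conclusion.} By \eqref{mom} and the Bonferroni inequalities, the expectation of the product of $1-f(y/L,S/a_L)$ over the tight pairs tends to $e^{-m_T}$. The substitution $s=t^{-1/\alpha}H$ shows that
\[
\lim_{T\to\infty}m_T=m_\infty:=\int_D\int_0^\infty f(\xi,s)\,W(M(\xi))\,\alpha s^{-\alpha-1}ds\,d\xi .
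\]
By \eqref{tail}, the expectation of the product over all close pairs tends to $e^{-m_\infty}$. Thus the Laplace functionals converge to that of the stated Poisson process. The probability that this process has no point above the level $s$ is the right side of \eqref{law}. Together with Step 1, this completes the proof.
\end{proof}

The idea for Theorem \ref{T2} is that a long chain of touching inclusions cannot resist a stretching of the matrix without transmitting a force through some link.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $M\ne0$ is symmetric and $W(M)=0$. Choose $K$ in the support of $\nu$. Choose $b\in\partial(K-K)$ with $b\cdot Mb\ne0$. Then the inclusions $P_j=K+jb$, $1\le j\le n$, form a chain $X$, and its contact points satisfy $p_{j+1}=p_j+b$. Let $\mathcal T$ be the $30$-neighborhood of the segment $[0,nb]$. Let $\omega'$ be obtained from $\omega$ by removing all inclusions with $x_P\in\mathcal T$. The constants below do not depend on $n$ or $\omega$.

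{\bf Step 1. Finite changes of the configuration.} Apply \eqref{locconv} with $\varphi(x)=Mx$ on $\overline D$. We obtain $\xi\in D$ and $L_k\to\infty$ such that, for almost every $\omega$, the strain of the solution in $L_k(D-\xi)$ converges to $\Psi^M(\omega)$ in $L^2_{\rm loc}$. We call $\omega$ \emph{regular} if this holds, $\omega$ is tempered, and $\psi^M(\omega)$ is an equilibrium.

Suppose that $Y$ is finite and that $\omega$ and $\omega\cup Y$ are regular. By \eqref{orth} with $v=\zeta_Y(r-u)$, the difference of the two solutions in $L_k(D-\xi)$ has energy bounded in $k$. Letting $k\to\infty$ and using the uniqueness in Lemma \ref{ins}, we get
\begin{equation}\label{cons}
\psi^M(\omega\cup Y)=\psi^M(\omega)^Y\quad\text{up to a rigid displacement}.
\end{equation}

By \eqref{GNZ}, any almost sure property of $\omega$ also holds almost surely for $\omega'$. It also holds for $\omega'\cup Y$, for almost every finite $Y$ that fits. In particular, $\omega'$ is almost surely regular. We write $\psi=\psi^M(\omega)$ and $\psi'=\psi^M(\omega')$.

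{\bf Step 2. All $V_j^*$ vanish.} Let $X_k\to X$ be configurations and put $u_k=(\psi')^{X_k}$. By \eqref{orth} with $v=-\zeta_{X_k}\psi'$, the norms $\|u_k-\psi'\|$ are bounded in $k$. Theorem \ref{stab} gives limits $u^*$ and $V_j^*$ that do not depend on the sequence $X_k$.

Fix $j$. Consider the arrangements in which the $j$-th link is a touching pair $X(y,0,\tau)$ and all other gaps are positive. Let $Y$ denote the remaining $n-2$ inclusions. In every neighborhood of $X$ these arrangements have positive measure with respect to $dy\,d\tau\prod_{P\in Y}dP$. Since $W(M)=0$, stationarity and Step 1 show that, for almost every $\omega$ and almost every such arrangement, $\omega'\cup Y$ is regular and
\[
H\big(M,\tau,(\omega'\cup Y)-y\big)=0 .
\]
Take a sequence of such arrangements converging to $X$. By \eqref{cons} and the lower bound in Corollary \ref{cor}$(i)$, we can open the $j$-th link of the $k$-th arrangement so slightly that $|V_j|\le1/k$. Hence $V_j^*=0$ almost surely, for every $j$.

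{\bf Step 3. The energy of the chain.} Let $\zeta_j$ be the cut-off of the $j$-th inclusion of $X_k$. No inclusion of $\omega'$ is near the chain. So Korn's inequality and interior estimates give rigid displacements $r_j$ with
\[
\|r_j-\psi'\|_{C^1(B_3(jb))}\le C\cE(\psi';jb)^{1/2}.
\]
Use \eqref{orth} with $v=\sum_j\zeta_j(r_j-\psi')$, and note that $\langle\psi',v\rangle=0$. We apply \eqref{flux} in the necks and $|\nabla\zeta_j|\le C$ elsewhere. This gives
\[
\|u_k-\psi'\|^2=\langle u_k,v\rangle\le C\|e(\psi')\|_{L^2(\mathcal T)}\Big(\|e(u_k)\|_{L^2(\mathcal T)}+\sum_j|V_j|\Big).
\]
By Step 2, Young's inequality and lower semicontinuity,
\begin{equation}\label{e1}
\|u^*-\psi'\|\le C\|e(\psi')\|_{L^2(\mathcal T)}.
\end{equation}

Next we estimate $w'=\psi'-\psi$, which has finite energy by \eqref{cons}. Let $g$ be the minimum of $\ve_0$ and of the gaps $g_P$ of the removed inclusions. For these inclusions, \eqref{delta} and \eqref{zeta} give
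\[
\|\nabla\zeta_P\|^2_{L^{d+1/2}}\le Cg^{-\beta},\qquad\beta=\frac{2d}{2d+1}<1 .
\]
Let $v'$ be the sum of $\zeta_P(w'-r_P)$ over the removed inclusions, where $r_P$ is the rigid displacement given by Korn's inequality in $\widehat P$. The inequalities of H\"older and Sobolev give $\|v'\|\le Cg^{-\beta/2}\|w'\|$. The field $w'-v'$ is admissible for $\omega$, so it is orthogonal to $w'$ by Lemma \ref{dens}$(ii)$. Also $\langle\psi',v'\rangle=0$. Therefore $\|w'\|^2=-\langle\psi,v'\rangle$, and $\|w'\|\le Cg^{-\beta/2}\|\Psi^M\|_{L^2(\mathcal T+B_2)}$. With \eqref{e1}, the field $w=u^*-\psi$ satisfies
\begin{equation}\label{e2}
\|w\|\le Cg^{-\beta/2}\|\Psi^M\|_{L^2(\mathcal T+B_2)} .
\end{equation}
By \eqref{gaps}, $g^{-1}=O(n)$ in probability. Hence $\|w\|=O(n^{(1+\beta)/2})$ in probability.

{\bf Step 4. The elongation of the chain.} Define
\[
\ell(v)=b\cdot\Big(\fint_{P_n}v-\fint_{P_1}v\Big).
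\]
If $v$ is stationary and square integrable, then $\ell(v)$ is bounded in $L^2(\PP)$. If $\nabla v$ is stationary, then $\|\ell(v)\|_{L^2(\PP)}\le Cn\|\nabla v\|_{L^2(\PP)}$. By Lemma \ref{hom} it follows that
\begin{equation}\label{el}
\ell(\psi)/n\to b\cdot Mb\ne0\quad\text{in probability}.
\end{equation}

By Korn's inequality in $\R^d$, we may add a rigid displacement to $u^*$ so that $\|\nabla w\|_{L^2}\le C\|w\|$. Poincar\'e's inequality on dyadic balls around the two ends of the chain gives $|\ell(w)|\le C\|w\|\ln n$.

Let $r_j^*$ be the rigid displacement of $u^*$ on $P_j$. Since $V_j^*=0$ and $\kappa\ge1$, we have $r^*_j(p_j)=r^*_{j+1}(p_j)$. Also $b\cdot r^*_j$ is constant along every line of direction $b$. Hence $b\cdot r_1^*(p_1)=b\cdot r_n^*(p_{n-1})$, and
\[
|\ell(u^*)|\le C\big(|\nabla r_1^*|+|\nabla r_n^*|\big)\le C\big(\|\nabla\psi\|_{L^2(P_1\cup P_n)}+\|w\|\big).
\]
By \eqref{e2}, $\ell(\psi)=\ell(u^*)-\ell(w)=O(n^{(1+\beta)/2}\ln n)$ in probability. This contradicts \eqref{el}. So $W^{1/\alpha}$ is a norm. The last assertion follows because $\bar u$ is smooth in $\overline D$, and $e(\bar u)\equiv0$ only if $\bar u$ is rigid.
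\end{proof}

\section{Proof of Theorem \ref{stab}}\label{S4}

{\bf Step 1. The limit field.} By \eqref{hyp} and Korn's inequality, we can subtract rigid displacements so that $u_k$ is bounded in $H^1_{\rm loc}$. Let $u^*$ be the weak limit of a subsequence. It is admissible for $\omega\cup X$, and $e(u^*)-\Psi\in L^2(\R^d)$. We show that it is an equilibrium.

Let $v$ be admissible for $\omega\cup X$ with compact support, and let $r_j$ be its rigid displacement on $P_j$. Denote by $\zeta_j^k$ the cut-offs of the inclusions of $X_k$, and by $y_j^k$ the midpoints of its links. If $d\le3$, then $r_j=r_{j+1}$ at the $j$-th contact point, by Lemma \ref{neck}. Adding constants successively along the chain, we find rigid displacements $r_j^k\to r_j$ with $r_j^k(y_j^k)=r^k_{j+1}(y_j^k)$. If $d\ge4$, we take $r_j^k=r_j$. Put
\[
v_k=\sum_j\zeta_j^kr_j^k .
\]
By \eqref{zneck}, in the $j$-th neck we have $|\nabla v_k|\le C+C\delta^{-1}|r_j^k-r_{j+1}^k|$. The last factor is $O(\delta^{1/2})$ if $d\le3$ and $O(1)$ if $d\ge4$. In both cases $\int_{\Omega_r}|\nabla v_k|^2\le Cr$, with $C$ independent of $k$ and $r$.

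Outside the sets $\Omega_r$, the gradients $\nabla\zeta_j^k$ are bounded uniformly in $k$. They converge almost everywhere, because the gradients of the distance functions to converging closed sets do. Hence $v_k$ converges strongly in $H^1$ to a field $v_0$. Since $\langle u_k,v_k\rangle=0$, we get $\langle u^*,v_0\rangle=0$.

The remainder $v-v_0$ vanishes on every $P_j$. Let $\eta$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. By Hardy's inequality for each $P_j$,
\[
(v-v_0)\prod_j\eta(\rho_{P_j}/t)\to v-v_0\quad\text{in }H^1\ \text{ as }t\to0 .
\]
For small fixed $t$ and large $k$, the left side is admissible for $\omega\cup X_k$. Thus $\langle u^*,v-v_0\rangle=0$, and $u^*$ is an equilibrium.

If two equilibria have strains in $\Psi+L^2$, their difference has zero energy by Lemma \ref{dens}$(ii)$. So $e(u^*)$ depends only on $\omega,X,\Psi$, and the whole sequence $e(u_k)$ converges weakly.

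{\bf Step 2. The blow-up factors.} The rigid displacement of $u_k$ on an inclusion is determined by its values on a fixed interior ball. Hence $U_j$ and $A_j$ converge to the corresponding quantities of $u^*$. If $d\ge4$, then $V_j=U_j$, and we are done.

Let $d\le3$. Test the equation of $u_k$ with $\zeta_j^kf$, where $f$ is constant. We use \eqref{flux} in the two necks of the $j$-th inclusion, and index $I_r$, $\mathbb A$ and $Q$ by the link. This gives
\[
I_{r,j}\,\mathbb A_jV_j-I_{r,j-1}\,\mathbb A_{j-1}V_{j-1}=\int_{G^k_{j,r}}\CC e(u_k)\nabla\zeta_j^k\,dx+O(r^{1/2}),
\]
uniformly in $k$. Here $G^k_{j,r}$ is the complement of the sets $\Omega_r$ of these links, and the second term on the left is absent if $j=1$.

For fixed $r$, the factor $\mathbf 1_{G^k_{j,r}}\nabla\zeta_j^k$ converges strongly in $L^2$. So the integral converges to a vector $F_j(r)$ that depends only on $\omega$, $X$ and $e(u^*)$. Summing over the first $j$ inclusions, we see that $V_j$ is bounded and that each of its limit points $V_j^*$ satisfies
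\[
\frac{\pi}{\sqrt{\det Q_j}}\,\mathbb A_jV_j^*=\sum_{i=1}^jF_i(r)+O(r^{1/2})\qquad\text{for all }0<r\le r_0 .
\]
The matrix $\mathbb A_j$ is invertible. Letting $r\to0$ shows that $V_j^*$ is unique and depends only on $\omega,X,\Psi$. \qed

\section{An example: dilute composites}\label{S5}

At low density the risk function reduces to the two-body problem. The quantity $H(M,\tau,\emptyset)$ is the usual blow-up factor of two touching inclusions in an infinite matrix under the remote strain $M$.

\begin{example}
Fix $\mathcal K$ and $\nu$, and for each $z$ choose any law $\PP$ as above. Then, as $z\to0$,
\[
\overline{\mathbb C}=\CC+O(z),\qquad W(M)=\frac{z^2}2\int H(M,\tau,\emptyset)^\alpha\,d\tau+o(z^2).
\]
For equal balls of radius $a$ we have $d\tau=(2a)^{d-1}d\theta$.
\end{example}

\begin{proof}
Let $\Phi=\Phi_{\R^d}$. By \eqref{GNZ}, \eqref{zeta} and \eqref{gaps}, $\E|\nabla\Phi-I|^2\le Cz$. Use $M(\nabla\Phi-I)$ as a competitor in the minimization that defines $\psi^M$ in the Appendix. For symmetric $M$ this gives
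\[
c\,\E|\Psi^M-M|^2\le\big((\overline{\mathbb C}-\CC)M,M\big)\le Cz|M|^2 .
\]
So for each $k$, with probability tending to one, no inclusion meets $B_k$ and $\|\Psi^M-M\|_{L^2(B_k)}\le1/k$.

Let $\omega_k$ be any tempered configurations with these two properties. Choose $\ve_k\to0$ so that the quotient in \eqref{H} is within $1/k$ of its limit. By \eqref{orth} and \eqref{cost}, Theorem \ref{stab} applies with $\omega=\emptyset$ and $\Psi=M$. It gives $H(M,\tau,\omega_k)\to H(M,\tau,\emptyset)$. Thus $H(M,\tau,\omega)\to H(M,\tau,\emptyset)$ in probability as $z\to0$.

For a unit cube $\square$, the variables $\sup_{y\in\square}\cE(\psi^M;y)$ are uniformly integrable as $z\to0$. By \eqref{Hb} and Lemma \ref{int}, so is $H^2$ with respect to $\PP\otimes d\tau$. The formula for $W$ follows.
\end{proof}

\section{Appendix: The proofs of Lemmas \ref{neck} and \ref{hom}}

\subsection{Estimates in a neck}
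We use a weighted form of the energy iteration of \cite{LLBY,BLL1}.

\begin{proof}[Proof of Lemma \ref{neck}]
Subtract a rigid displacement so that $u=0$ on $P_-$. Korn's inequality gives $\|u\|^2_{H^1(B_{10}(y))}\le C\cE$, and so $|U|^2+|A|^2\le C\cE$. Integrating $\partial_du$ across the gap, we find
\[
\int_{\Omega_{r_0}}|\partial_du|^2\ge\frac{|U|^2}2\int_{|x'|<r_0}\frac{dx'}\delta-C|A|^2 .
\]
This proves \eqref{UA} and the assertion for $\ve=0$.

Let $\bar v$ be the function that is affine in $x_d$, vanishes on $\partial P_-$ and equals one on $\partial P_+$. Then
\[
\nabla\bar v=\delta^{-1}\theta+O(\delta^{-1/2}),\qquad|\nabla^2\bar v|\le C\delta^{-3/2}.
\]
The field $w=u-\bar v\,(U+Ax)$ vanishes on the top and bottom of $\Omega_{2r_0}$, and $f=\mathcal L_{\lambda,\mu}w$ satisfies $\delta|f|\le C(|U|\delta^{-1/2}+|A|)$. It suffices to show that $|\nabla w|\le C(|U|\delta^{-1/2}+\cE^{1/2})$ in $\Omega_{r_0}$.

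Fix $|x_0'|<r_0$ and put $\delta_0=\delta(x_0')$. Let $\mathsf d(x')$ be the distance from $x'$ to $x_0'$ in the metric $|dx'|/\delta$, and let $m=e^{-c_0\mathsf d}$. Then $|\nabla m|\le c_0m/\delta$. Let $\eta(x')$ be a cut-off supported in $\{|x'|<2r_0\}$ and equal to one in $\{|x'|<3r_0/2\}$. Test the equation with $\eta^2m^2w$ and use Poincar\'e's inequality in $x_d$. For small $c_0$ we obtain
\[
\int\eta^2m^2|\nabla w|^2\le C\int_{\Omega_{2r_0}}m^2\big(\delta^2|f|^2+|\nabla\eta|^2|w|^2\big).
\]
The function $\delta^{1/2}$ is Lipschitz. Hence $\delta\simeq\delta_0$ and $m\le e^{-c|x'-x_0'|/\delta_0}$ where $|x'-x_0'|\le c\delta_0^{1/2}$, and $m\le e^{-c\delta_0^{-1/2}}$ elsewhere. Without the weight, the last integral is at most $C\cE$. It follows that
\[
\int_{\Omega_{2r_0}\cap\{|x'-x_0'|<\delta_0\}}|\nabla w|^2\le C\delta_0^d\big(|U|^2\delta_0^{-1}+\cE\big).
\]
After rescaling by $\delta_0$ this region has unit size. The local $W^{2,2d}$ estimate up to the boundary and Sobolev's inequality give the required bound for $\nabla w$ on $\{x'=x_0'\}$.
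\end{proof}

\subsection{Homogenization}
We follow the classical method of correctors and oscillating test functions \cite{JKO}. The maps $\Phi_G$ keep the test functions admissible.

\begin{proof}[Proof of Lemma \ref{hom}]
{\bf Step 1. The corrector.} Let $\mathcal V$ be the closure in $L^2(\PP)$ of the square integrable gradients of stationary square integrable vector fields. Every $G\in\mathcal V$ has mean zero and is almost surely a gradient. Integration by parts gives $\E|G|^2\le2\E|\operatorname{sym}G|^2$.

Let $\mathcal V_M$ be the set of $G\in\mathcal V$ such that $\operatorname{sym}(M+G)=0$ in the inclusions. It contains $M(\nabla\Phi-I)$, where $\Phi=\Phi_{\R^d}$. Let $G^M$ minimize $\E(\CC(M+G),M+G)$ over $\mathcal V_M$, and define $\psi^M$ by $\nabla\psi^M=M+G^M$. It is linear in $M$, and $\Psi^M=0$ for antisymmetric $M$. Jensen's inequality gives $\overline{\mathbb C}\ge\CC$. The Euler--Lagrange equation is $\E(\CC\Psi^M,G)=0$ for $G\in\mathcal V_0$. In particular,
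\begin{equation}\label{mean}
\E(\CC\Psi^M,M'\nabla\Phi)=(\overline{\mathbb C}M,M').
\end{equation}

Let $v(\cdot,\omega)\in H_0^1(B_R)$ be measurable and admissible, with $\|v\|\le1$. The stationary field $\int v(x-y,\omega-y)\,dy$ has its gradient in $\mathcal V_0$. Hence $\E\langle\psi^M,v\rangle=0$. Take for $v$ the normalized Riesz representative of $\langle\psi^M,\cdot\rangle$ among the admissible fields in $H^1_0(B_R)$. This shows that $\psi^M$ is almost surely an equilibrium.

{\bf Step 2. The two-scale expansion.} The function $\bar u$ is smooth in $\overline D$, and we extend it smoothly to $\R^d$. Fix a typical $\omega$. Let $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$, and let $\gamma=|D\cap\{\eta\ne1\}|$. Write $\eta\nabla\bar u=\sum_a\phi_aM_a$ in a basis $\{M_a\}$ of the $d\times d$ matrices. Normalize $\psi^{M_a}$ so that $\chi_a=\psi^{M_a}-M_ax$ has mean zero in $LD$. With $\Phi_L=\Phi_{LD}$, put
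\[
v_L=L\bar u(\Phi_L/L)+\sum_a\phi_a(\Phi_L/L)\big(\psi^{M_a}-M_a\Phi_L\big).
\]
This field is admissible for $\omega_L$ and equals $u_L$ on $\partial(LD)$. Its gradient is
\[
\big((1-\eta)\nabla\bar u\big)(\Phi_L/L)\,\nabla\Phi_L+\sum_a\phi_a(\Phi_L/L)\nabla\psi^{M_a}+O\Big(\frac{|\nabla\Phi_L|}L\sum_a(1+|\chi_a|)\Big).
\]
By the ergodic theorem and Rellich's theorem, $\fint_{LD}|\chi_a/L|^q\to0$. So the last term tends to zero in mean square, by \eqref{WL}. The ergodic theorem now gives, with $C$ independent of $\eta$,
\begin{equation}\label{ts}
\limsup_{L\to\infty}\fint_{LD}\Big|e(v_L)-\sum_a\phi_a(x/L)\Psi^{M_a}\Big|^2\le C\gamma .
\end{equation}

{\bf Step 3. Convergence.} Let $w_L=u_L-v_L$. Then $\|w_L\|^2=-\langle v_L,w_L\rangle$. Along a subsequence, $L^{-1}w_L(L\,\cdot)$ converges weakly in $H^1_0(D)$ and strongly in $L^q$ to a field $\bar w$, whose norm is bounded independently of $\eta$.

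For large $L$ the field $\phi_a(\Phi/L)w_L$ is admissible for $\omega$. Testing the equation of $\psi^{M_a}$ with it gives
\[
\fint_{LD}\phi_a(\Phi/L)\big(\CC\Psi^{M_a},e(w_L)\big)=-\fint_{LD}\Big(\CC\Psi^{M_a},\Big(\frac{w_L}L\otimes(\nabla\phi_a)(\Phi/L)\Big)\nabla\Phi\Big).
\]
On the right, replace $w_L/L$ by $f(\Phi_L/L)$, where $f$ is smooth. By \eqref{WL}, the error is $O(\|\bar w-f\|_{L^q})+o(1)$. The ergodic theorem and \eqref{mean} then apply. Letting $f\to\bar w$, we see that the right side tends to
\[
-\fint_D(\overline{\mathbb C}M_a,\bar w\otimes\nabla\phi_a)=\fint_D\phi_a\,(\overline{\mathbb C}M_a,e(\bar w)).
\]
By \eqref{eff}, the sum of these limits over $a$ is $\fint_D(\eta-1)(\overline{\mathbb C}e(\bar u),e(\bar w))=O(\gamma^{1/2})$. With \eqref{ts}, we obtain $\limsup L^{-d}\|w_L\|^2\le C\gamma^{1/2}$. Letting $\gamma\to0$ shows that the average in \eqref{conv} tends to zero almost surely.

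Finally, comparison of $u_L$ with $L\bar u(\Phi_L/L)$ bounds this average by
\[
C\fint_{LD}\Big(\Lambda^2+\sum_a|\Psi^{M_a}|^2\Big).
\]
Averages of an integrable stationary field are uniformly integrable, so \eqref{conv} follows.
\end{proof}

\end{document}
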